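\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\oo}{\boldsymbol{\omega}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\pps}{\boldsymbol{\psi}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
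\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Response solutions for forced oscillators with arbitrary dissipation and Liouville frequency vectors:\\ the arithmetic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finitely many oscillators, damped or not, subject to a small analytic nonlinear force with frequency vector $\oo\in\RRR^d$, and ask for which $\oo$ response solutions exist (Stoker's problem). It is known that no arithmetic condition is needed if the dissipation is large or if $d=2$. We show that, for every $d$, a bound $|\oo\cdot\nn|\ge c\exp(-|\nn|^K)$ with arbitrary $K$ is enough: for most proper frequencies a smooth response solution exists for all values of the damping, and depends continuously on it down to zero. For $d\ge3$ a bound $|\oo\cdot\nn|\ge c\exp(-\exp|\nn|^{\sigma})$ is not enough for Hamiltonian perturbations, however small $\sigma>0$ is. In fact we determine exactly which logarithmico-exponential lower bounds suffice. For generic $\oo$ with $d\ge 3$, an arbitrarily small force can make all the undamped motions unbounded, for most proper frequencies.
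\end{abstract}

\section{Introduction}\label{sec:1}

Let $m$ oscillators be coupled and driven according to the equations
\begin{equation}\label{eq:newton}
\ddot x_j+\g\,\dot x_j+\la_j^2x_j+\e\,\partial_{x_j}U(x,\oo t)=0,\qquad j=1,\dots,m .
\end{equation}
Here $\g\ge0$ is the damping coefficient, $\la=(\la_1,\dots,\la_m)$ collects the proper frequencies, $\e$ is small, and $U$ is real analytic near $\{0\}\times\TTT^d$, with $\TTT=\RRR/2\pi\ZZZ$. The \emph{frequency vector} $\oo\in\RRR^d$ is called non-resonant if $\oo\cdot\nn\ne0$ for all $\nn\in\ZZZ^d\setminus\{\vzero\}$. By a \emph{response solution} we mean a solution $x(t)=X(\oo t)$ with $X$ continuous on $\TTT^d$. For example, Duffing's equation $\ddot x+\g\dot x+\la^2x+x^3=f(\oo t)$ with small $f$ takes the form \eqref{eq:newton} after a rescaling of $x$.

If $\e$ is small compared with $\g$, a response solution is found by a contraction argument. Stoker \cite{St} asked what happens when the damping is too weak for this, or absent, and Moser \cite{Mo} gave the first answer, for Diophantine $\oo$. Arithmetic conditions have since been shown to be superfluous in two situations. Gentile and Vaia \cite{GV} removed them for strongly dissipative systems near a non-degenerate equilibrium, even for forces which are not small. Wang, You and Zhou \cite{WYZ} removed them for $\g=0$ when $d=2$. One is led to ask whether Stoker's problem depends on the arithmetic of $\oo$ at all. We show that it does as soon as $d\ge3$, and we locate the threshold, which lies far beyond the Bryuno condition.

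\subsection{Main results}\label{sec:1.1}

We work with the more general system, for $z=(x,y)\in\RRR^{m}\times\RRR^m$,
\begin{equation}\label{eq:main}
\dot x=\partial_yH,\qquad \dot y=-\partial_xH-\g y,\qquad
H=\frac12\sum_{j=1}^m\la_j(x_j^2+y_j^2)+P(z,\oo t,\la).
\end{equation}
In the variables $\la_j^{1/2}x_j$ and $\la_j^{-1/2}\dot x_j$, the equations \eqref{eq:newton} have this form, with $P$ independent of $y$. The parameter $\la$ ranges over a compact box $\La\subset(0,\infty)^m$. The function $P$ is real for real arguments, and is holomorphic and bounded on the complex $\xi$-neighbourhood of $\{0\}\times\TTT^d\times\La$. We denote by $\|P\|_\xi$ its supremum norm there.

For non-resonant $\oo$ and real $N\ge1$ set
\[
Q(N):=\max\Big\{N,\ \max_{0<|\nn|\le N}\frac1{|\oo\cdot\nn|}\Big\},\qquad |\nn|:=|\nu_1|+\dots+|\nu_d| .
\]
Throughout, $\log_k$ and $\exp_k$ denote the $k$-th \emph{iterates} of $\log$ and $\exp$, with $\log_0N=N$.

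\begin{hyp}\label{hyp:1}
There is an integer $k\ge0$ such that $\log_{k+1}Q(N)=O(\log_kN)$ as $N\to\infty$.
\end{hyp}

For $k=0$ this means $Q(N)\le\ee^{CN}$, which already covers all the Bryuno vectors. For $k=1$ it means $Q(N)\le\exp(N^K)$ for some $K$ and all large $N$. The condition becomes weaker as $k$ grows.

\begin{thm}\label{thm:1}
Let $\oo\in\RRR^d$ be non-resonant and, if $d\ge3$, assume Hypothesis \ref{hyp:1}. For every $\eta>0$ there is $\e_0=\e_0(\oo,\La,\xi,\eta)>0$ with the following property. If $\|P\|_\xi<\e_0$, there is a compact set $\La_*\subset\La$, with Lebesgue measure $|\La\setminus\La_*|<\eta$, such that for all $\la\in\La_*$ and all $\g\in[0,1]$ the system \eqref{eq:main} has a response solution $z(t)=Z(\oo t,\g)$, and
\begin{enumerate}
\itemsep0em
\item $Z(\pps,\g)$ is continuous in $(\pps,\g)$ and $C^\infty$ in $\pps$, and $|Z|<\eta$;
\item for $\g>0$ the solution is analytic in $\pps$ and attracts nearby solutions exponentially;
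\item for $\g=0$ it is linearly stable, that is, the solutions of the linearised system are bounded.
\end{enumerate}
If $P$ does not depend on $y$, as for \eqref{eq:newton}, the same holds for all $\g\in[0,\infty)$.
\end{thm}

Neither $\e_0$ nor $\La_*$ depends on $\g$. The next result says that the theorem fails if one more logarithm is allowed in the hypothesis.

\begin{thm}\label{thm:2}
Let $d\ge3$, $m=1$, $\g=0$, and fix a compact interval $\La\subset(0,\infty)$. For every $k\ge0$ there are a non-resonant $\oo\in\RRR^d$ with
\begin{equation}\label{eq:sharp}
\log_{k+2}Q(N)=o(\log_kN)
\end{equation}
and real functions $P_n(z,\pps)$, polynomial of degree two in $z$ and trigonometric polynomial in $\pps$, such that, as $n\to\infty$,
\begin{enumerate}
\itemsep0em
\item $P_n\to0$ uniformly on compact subsets of $\CCC^2\times\CCC^d$;
\item the measure of the set of $\la\in\La$ for which \eqref{eq:main}, with $P=P_n$, has a solution satisfying $\sup_{t\ge0}|z(t)|\le n$ tends to zero.
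\end{enumerate}
\end{thm}

The two theorems leave no gap in Hardy's scale of logarithmico-exponential functions, that is, the functions built from $N$ and real constants by finitely many algebraic operations, exponentials and logarithms.

\begin{cor}
Let $d\ge3$ and let $\Psi$ be a logarithmico-exponential function tending to $+\infty$. The conclusion of Theorem \ref{thm:1} holds for all non-resonant $\oo\in\RRR^d$ such that $Q(N)\le\Psi(N)$ for large $N$ if and only if $\log_{k+1}\Psi(N)=O(\log_kN)$ for some $k$.
\end{cor}

Indeed, by a theorem of Hardy \cite{Ha} (see also \cite{Ro}), there are $j,k\ge 0$ such that $\log_j\Psi(N)/\log_kN\to1$. If $j\le k+1$, Theorem \ref{thm:1} applies. If $j\ge k+2$, the vector of Theorem \ref{thm:2} satisfies $Q(N)\le\Psi(N)$ for large $N$.

For generic frequency vectors the failure is more drastic, and it occurs already for \eqref{eq:newton}. Let $\mathcal A_d$ be the Banach space of real functions on $\TTT^d$ with $\sum_{\nn}|f_{\nn}|\ee^{|\nn|}<\infty$, and consider
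\begin{equation}\label{eq:hill}
\ddot x+\big(\la^2+V(\omega_1t,\omega_2t)\big)x=f(\oo t),\qquad (V,f)\in\mathcal A_2\times\mathcal A_d .
\end{equation}

\begin{thm}\label{thm:3}
Let $d\ge3$. For every $\oo$ in a residual subset of $\RRR^d$ there is a residual set $\mathcal R\subset\mathcal A_2\times\mathcal A_d$ with the following property. Given $\eta>0$ and a compact interval $\La\subset(0,\infty)$, if $(V,f)\in\mathcal R$ and $V$ is small enough, then every solution of \eqref{eq:hill} is unbounded for all $\la\in\La$ outside a set of measure less than $\eta$.
\end{thm}

Some comments on the scope of the results are in order.
\begin{enumerate}
\itemsep0em
\item The case $d=2$, $\g=0$ of Theorem \ref{thm:1} is essentially the result of \cite{WYZ}. We include it because it takes a few lines and is used for Theorem \ref{thm:3}.
\item Theorem \ref{thm:3} shows that the independence of $\oo$ found in \cite{GV} is an effect of the dissipation, and that the result of \cite{WYZ} does not extend to three frequencies.
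\item Hypothesis \ref{hyp:1} is optimal as a growth condition for the class \eqref{eq:main}, in the sense of the Corollary. We do not claim that it is necessary for an individual vector. The proof uses it only through Lemma \ref{lem:scales}.
\end{enumerate}

Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:2}, \ref{sec:3} and \ref{sec:4}. The proof of Theorem \ref{thm:1} is iterative. A step with Fourier cut-off $M$, performed in a strip of width $r$, leaves an error $\ee^{-rM/4}$ in a strip of width $1/Q(M)$. Thus one needs $\log Q(M)\ll rM$, which may fail badly for many $M$. However, $Q$ cannot have $d$ very large jumps in a row, because $d+1$ integer vectors are linearly dependent. This produces long plateaus, at whose ends the cut-offs can be placed.

In Theorem \ref{thm:2} two almost-resonances cooperate. The first one slowly modulates the proper frequency, and so generates a harmonic of very high order with an amplitude much larger than analyticity would suggest. The second one makes that harmonic almost static, and the oscillator is then dragged slowly through a resonance with the force.

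\subsection{Related results on quasi-periodic solutions}\label{sec:1.2}

For Diophantine vectors and small damping, Moser's work was continued in \cite{Fr,BB}. For large damping, the result of \cite{GV} has been extended to several degrees of freedom \cite{GMV} and to partial differential equations \cite{WL}; degenerate equilibria are studied in \cite{GV2}.

KAM theory without arithmetic conditions was developed by Avila, Fayad and Krikorian \cite{AFK} and by Hou and You \cite{HY} for linear systems, and was carried over to nonlinear ones in \cite{WYZ,KWYZ}. In our notation these papers have $d=2$, and they rely on continued fractions. For $d\ge3$, Xu, You and Zhou \cite{XYZ} (for the nonlinear Schr\"odinger equation) and Hou, Wang and Zhou \cite{HWZ} (for linear cocycles) treat \emph{weak Liouvillean} vectors. These satisfy Hypothesis \ref{hyp:1} with $k=1$, and in addition a Diophantine condition for all $\nn$ outside one fixed plane. The paper \cite{HWZ} also covers, in the linear case, a special family of super-Liouvillean vectors with $d=3$. A further class of non-Bryuno vectors is considered in \cite{CSS,XSS}. Hypothesis \ref{hyp:1} allows super-exponentially small divisors in all directions.

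On the negative side, \cite{XYZ,HWZ} report an example by Avila and Jitomirskaya of a frequency vector, with doubly exponentially small divisors, for which typical analytic Schr\"odinger operators have no absolutely continuous spectrum. That result concerns the homogeneous equation. In Theorem \ref{thm:3} the homogeneous equation is stable, and it is the forced one which has no bounded solution.

Three ingredients of Section \ref{sec:2} are borrowed from this literature. The exact removal of the non-resonant linear terms comes from \cite{HY}. The use of a large rotation, paid for by a drastic loss of analyticity, follows \cite{HY,WYZ,KWYZ}. The choice of the scales for $d=2$ is a simple version of that in \cite{AFK}. The semicontinuity argument of Section \ref{sec:4} is in the spirit of \cite{AD}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:2}

We write $\Sigma_r=\{\pps:\max_j|\Im\psi_j|<r\}$ and $\partial_{\oo}=\oo\cdot\partial_{\pps}$. For $z$ and for the parameters we use the Hermitian norm, and for matrices the corresponding operator norm.

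\subsection{The choice of the scales}

\begin{lemma}\label{lem:gap}
Let $1\le N_0\le\dots\le N_d$, with $N_d\ge d$. There is $i<d$ such that $Q(N_{i+1})\le N_d^{d+1}Q(N_i)$.
\end{lemma}

\begin{proof}
Let $\nn_i$ minimise $|\oo\cdot\nn|$ over $0<|\nn|\le N_i$. The non-zero vectors $\nn_0,\dots,\nn_d$ are linearly dependent, so some $\nn_i$ with $i<d$ lies in the span of $\nn_{i+1},\dots,\nn_d$. Extract a basis of that span from these vectors and apply Cramer's rule to a non-zero minor, which is an integer. The coefficients of $\nn_i$ in the basis are then at most $N_d^d$ in modulus. Hence $|\oo\cdot\nn_i|\le dN_d^d|\oo\cdot\nn_{i+1}|$, which gives the assertion.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $\oo$ be as in Theorem \ref{thm:1}. Given $L,\eta'>0$ and a bounded interval $I$, there are positive sequences $M_n,r_n,s_n$, $n\ge0$, such that
\begin{itemize}
\itemsep0em
\item[(a)] $r_0<\eta'$, \ $s_n\le r_n$, \ $r_{n+1}=1/Q(M_n)\le r_n^2$ \ and \ $s_{n+1}\le s_n^2$;
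\item[(b)] $r_nM_n/\log(1/s_{n+1})$ is at least $4L$ and tends to infinity;
\item[(c)] the sets $E_n=\{t\in I:|t+\oo\cdot\nn|<2s_n\text{ for some }|\nn|\le M_n\}$ satisfy $\sum_n|E_n|<\eta'$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $x$ we shall define $M(x)\ge x^2$ and $s(x)\le1/x$. Starting from a large $x_0$, we then set
\[
r_n=1/x_n,\qquad M_n=M(x_n),\qquad s_n=s(x_n),\qquad x_{n+1}=Q(M_n)\ge x_n^2 .
\]
It suffices to check that $s_{n+1}\le s_n^2$, that $|E_n|\le C/x_n$ with $C=C(\oo,I)$, and that the ratio in (b) is at least $M_n^{1/4}$.

Assume first Hypothesis \ref{hyp:1}, which is automatic for $d=1$, and put $\phi=\log_{k+3}$. Then $\phi\circ\log=\log\circ\,\phi$ and, as $N\to\infty$,
\begin{equation}\label{eq:phi}
\phi(\log Q(N))\le\phi(N)+o(1),\qquad \phi(N^c)=\phi(N)+o(1)\quad\text{for each }c>0 .
\end{equation}
Define $N_i$ by $\phi(N_i)=\phi(x)+i$, for $i=0,\dots,d$. Take $i$ as in Lemma \ref{lem:gap} and set $M(x)=N_{i+1}$ and $s(x)=M(x)^{-d-1}$. Since $\phi(\log N_d)=\log(\phi(x)+d)\le\phi(x)$, we have $\log N_d\le x\le N_i$. Therefore $\log Q(M(x))\le\log Q(N_i)+(d+1)N_i$, and \eqref{eq:phi} gives
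\[
\phi(\log Q(M(x)))\le\phi(N_i)+o(1)=\phi(M(x))-1+o(1).
\]
It follows that
\[
\phi(\log M_{n+1})\le\log(\phi(x_{n+1})+d)=\phi(\log x_{n+1})+o(1)\le\phi(M_n)-1+o(1).
\]
Also $\phi(x_n)\le\phi(M_n)-1$. By \eqref{eq:phi}, if $x_0$ is large, both $x_n$ and $\log M_{n+1}$ are at most $M_n^{1/3}$. So the ratio in (b) is at least $M_n^{1/3}/(d+1)$. Finally $M_{n+1}\ge x_{n+1}^3\ge M_n^3$, and $|E_n|\le CM_n^ds_n\le C/x_n$.

Now let $d=2$ and set $s(x)=x^{-5}$. If $Q(x^2)\le x^{10}$, take $M(x)=x^2$; the corresponding set in (c) has measure at most $CM^2s=C/x$. Otherwise $Q(x^2)=1/|\oo\cdot\nn^*|$ for a primitive vector $\nn^*$ with $|\nn^*|\le x^2$, and $\nu_1^*\neq0$ because $x$ is large. In this case take $M(x)=Q(x^2)^{1/2}$. The identity
\[
\nu_1^*\,\oo\cdot\nn=\omega_2(\nu_1^*\nu_2-\nu_1\nu_2^*)+\nu_1\,\oo\cdot\nn^*
\]
shows that, for $|\nn|\le M$, the number $\oo\cdot\nn$ is within $x^{-5}$ of a point of $(\omega_2/\nu_1^*)\ZZZ$, and that this point is non-zero unless $\nn\in\ZZZ\nn^*$. Hence $Q(M)=Q(x^2)=M^2$, and the set in (c) has measure at most $Cx^{-3}$. In both cases $Q(M)\le M^5$, so the ratio in (b) is at least $M_n^{1/2}/(25\log M_n)$.
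\end{proof}

We apply Lemma \ref{lem:scales} with the constant $L=L(d,m)\ge20$ of Lemma \ref{lem:step} below. We take $I$ containing $l\cdot\rho$ whenever $l\in\ZZZ^m$, $|l|:=\sum_j|l_j|\le2$, and $\rho\in\RRR^m$ is within distance $1$ of $\La$. The number $\eta'$ is taken small enough in terms of $d,m,\La,\xi,\eta$. Set
\[
\de_0=s_0^L,\qquad \de_{n+1}=\ee^{-r_nM_n/4}.
\]
By (a) and (b),
\begin{equation}\label{eq:delta}
\de_n\le s_n^L\quad\text{for all }n,\qquad \de_n=o(r_n^K)\quad\text{for every }K .
\end{equation}

\subsection{The iterative step}

Let $J_j$ be the matrix of the rotation field $\dot x_j=y_j$, $\dot y_j=-x_j$, and write $\rho\cdot J=\sum_j\rho_jJ_j$. The eigenvalues of $\rho\cdot J$ are $\ii\,l\cdot\rho$, $|l|=1$, with orthonormal eigenvectors independent of $\rho$. The Lie algebra $\mathfrak{sp}=\mathfrak{sp}(2m,\CCC)$ is the direct sum of $\mathfrak h=\operatorname{span}(J_1,\dots,J_m)$ and of lines $\mathfrak g_l$, $|l|=2$, on which $[\rho\cdot J,\,\cdot\,]$ acts as multiplication by $\ii\,l\cdot\rho$.

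Put $\mu=(\la,\g)$. At step $n$ we have a compact set $\La_n\subset\La$, the open complex $s_n^3$-neighbourhood $\OO_n$ of $\La_n\times\{0\}$, and a system
\begin{equation}\label{eq:sys}
\dot z=A_nz+F_n(z,\oo t,\mu),\qquad A_n=-\frac\g2+\rho_n(\mu)\cdot J,\qquad \partial_zF_n\in\mathfrak{sp}.
\end{equation}
The functions $\rho_n$ and $F_n$ are holomorphic for $|z|<s_n$, $\pps\in\Sigma_{r_n}$, $\mu\in\OO_n$, and real for real arguments. On that domain they satisfy
\begin{gather}
|F_n|\le 1/s_n,\qquad |F_n(0,\pps,\mu)|+|\partial_zF_n(0,\pps,\mu)|\le\de_n, \label{eq:B}\\
|\oo\cdot\nn+l\cdot\rho_n(\mu)|\ge s_n\qquad\text{for }|\nn|\le M_n,\quad 1\le|l|\le2 . \label{eq:C}
\end{gather}

\begin{lemma}\label{lem:step}
If $L$ is large enough in terms of $d$ and $m$, there is a change of variables $z=u_n+\ee^{Y_n}R_nz'$, with coefficients holomorphic on $\Sigma_{r_n/2}\times\OO_n$ and real for real arguments, which transforms \eqref{eq:sys} into a system of the same form, with data $\rho_{n+1}$ and $F_{n+1}$. On $\Sigma_{r_n/2}\times\OO_n$ one has
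\begin{equation}\label{eq:small}
|u_n|,\ |Y_n|,\ |\rho_{n+1}-\rho_n|\le\de_n^{1/2}.
\end{equation}
Moreover $|R_n^{\pm1}|\le\ee^{s_n}$, and $F_{n+1}$ is holomorphic for $|z|<s_{n+1}$ and satisfies \eqref{eq:B} with $n+1$ in place of $n$, in each of the following cases:
\begin{itemize}
\itemsep0em
\item[(i)] $\pps\in\Sigma_{r_{n+1}}$ and $\mu$ is within $s_{n+1}^3$ of $\La_n\times\{0\}$;
\item[(ii)] $\mu\in\OO_n$ is real and $\pps$ lies in a sufficiently thin strip.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $n$ and write $+$ for $n+1$. For fixed $\mu\in\OO$ we use the Banach algebra norm $\|f\|=\sum_{\nn}|f_{\nn}|\ee^{r|\nn|/2}$. We write $a\lesssim b$ if $a\le s^{-c}b$, with $c$ depending only on $d$ and $m$. Only finitely many such exponents will occur, and none depends on $L$. Since $\de\le s^L$, any quantity $\lesssim\de$ is then at most $\de^{1/2}$ for large $L$, and any quantity $\lesssim\de^{1/2}$ is at most $1/2$.

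As $s\le r$, a function bounded by $1$ on $\Sigma_r$ has norm $\lesssim1$. Expanding $F$ in powers of $z$ and using Cauchy's estimates and \eqref{eq:B}, we get, for functions $u(\pps)$ with $\|u\|\le s^2$,
\begin{equation}\label{eq:comp}
\|F(u)\|\lesssim\de+\|u\|^2,\qquad \|\partial_zF(u)\|\lesssim\de+\|u\| .
\end{equation}
Let $\Pi$ be the projection onto the Fourier modes $|\nn|\le M$. It has norm one.

\emph{The translation.} By \eqref{eq:C} and $|\g|<s^3$, the operator $(\partial_{\oo}-A)^{-1}\Pi$ has norm at most $2/s$. By \eqref{eq:comp}, the map $u\mapsto(\partial_{\oo}-A)^{-1}\Pi F(u)$ is a contraction of the ball $\|u\|\le\de^{1/2}$. Its fixed point $u$ and the matrix $W=\partial_zF(u)$ satisfy $\|u\|,\|F(u)\|,\|W\|\lesssim\de$. After translation by $u$ the vector field is $Az+F(u+z)-\Pi F(u)$.

\emph{The non-resonant linear terms.} Let $\Pi'$ be $\Pi$ followed by the projection of $\mathfrak{sp}$ onto $\bigoplus_l\mathfrak g_l$ along $\mathfrak h$. The operator $\mathcal DY=\partial_{\oo}Y-[A,Y]$ is a derivation and, by \eqref{eq:C}, it has an inverse of norm $\lesssim1$ on the range of $\Pi'$. For $X$ in that range put $Y=\mathcal D^{-1}X$. The substitution $z\mapsto\ee^Yz$ turns the linear part $A+W$ into $A+G$, where
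\[
G=\ee^{-Y}W\ee^{Y}-\ee^{-Y}\mathcal D(\ee^Y)=\ee^{-Y}W\ee^{Y}-\int_0^1\ee^{-tY}X\ee^{tY}\dd t\ \in\mathfrak{sp}.
\]
The equation $\Pi'G=0$ reads
\[
X=\Pi'\Big(\ee^{-Y}W\ee^{Y}-\int_0^1\big(\ee^{-tY}X\ee^{tY}-X\big)\dd t\Big).
\]
On the ball $\|X\|\le\de^{1/2}$ the right-hand side has norm $\lesssim\de$ and Lipschitz constant $\lesssim\de^{1/2}$. So there is a solution, with $\|Y\|,\|G\|\lesssim\de$. Then $\Pi G=b\cdot J$, where $b$ is a $\CCC^m$-valued trigonometric polynomial of degree at most $M$, with $\|b\|\lesssim\de$. Both fixed points are uniform limits of the iterates of $0$. Hence $u,Y,b$ are holomorphic in $\mu$ and real for real arguments.

The vector field is now $(A+b\cdot J)z+\tilde F(z)$, with
\[
\tilde F(z)=\ee^{-Y}(1-\Pi)F(u)+\big((1-\Pi)G\big)z+\ee^{-Y}\big(F(u+\ee^Yz)-F(u)-W\ee^Yz\big).
\]
On $\Sigma_{r/4}$ one has $|(1-\Pi)f|\le\ee^{-rM/4}\|f\|=\de_+\|f\|$. Therefore, for $|z|<s/4$, $\pps\in\Sigma_{r/4}$ and $\mu\in\OO$,
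\begin{equation}\label{eq:tilde}
|\tilde F|\le3/s,\qquad |\tilde F(0)|+|\partial_z\tilde F(0)|\le\de_+/4 .
\end{equation}

\emph{The rotation.} Set
\[
\rho_+=\rho+b_{\vzero},\qquad B=\sum_{0<|\nn|\le M}\frac{b_{\nn}}{\ii\,\oo\cdot\nn}\,\ee^{\ii\nn\cdot\pps},\qquad R=\ee^{B\cdot J}.
\]
The substitution $z\mapsto Rz$ yields the field $A_+z+F_+$, with $F_+(z)=R^{-1}\tilde F(Rz)$. Since $\ee^YR$ is symplectic, $\partial_zF_+\in\mathfrak{sp}$. The bounds \eqref{eq:small} are clear. By \eqref{eq:tilde} and $s_+\le s^2$, the required bounds on $F_+$ hold at all points of $\Sigma_{r/4}\times\OO$ where $|R^{\pm1}|\le2$.

For real $(\pps,\mu)$ the matrix $R$ is orthogonal, which gives (ii). In case (i), take $\mu_0\in\La_n\times\{0\}$ with $|\mu-\mu_0|\le s_+^3$. We have $\|B\|\lesssim Q(M)\de$ and $s_+\le r_+=1/Q(M)$, so Cauchy's estimates give
\[
|B(\pps,\mu)-B(\Re\pps,\mu_0)|\lesssim Q(M)\,\de\,\Big(\frac{r_+}{r}+\frac{s_+^3}{s^3}\Big)\lesssim\de .
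\]
As $B(\Re\pps,\mu_0)$ is real and the $J_j$ commute, $|R^{\pm1}|\le\ee^{s}$.
\end{proof}

For later use, note that \eqref{eq:B} and Cauchy's estimate $|\partial_z^2F_n|\le Cs_n^{-3}$, valid for $|z|\le s_n/2$, imply
\begin{equation}\label{eq:lip}
|\partial_zF_n|\le s_n^4,\qquad |F_n|\le2s_n^{12}\qquad\text{for }|z|\le s_n^8 .
\end{equation}

\subsection{The conservative case}

For $P=0$ the vector field \eqref{eq:main} is $-\g z/2$ plus the Hamiltonian field of $\frac12\sum_j(\la_jx_j^2+\la_jy_j^2+\g x_jy_j)$. For small $|\g|$ set $\rho_{0,j}=(\la_j^2-\g^2/4)^{1/2}$, and let $S_0$ act on the plane $(x_j,y_j)$ by
\[
\rho_{0,j}^{1/2}\begin{pmatrix}\la_j&\g/2\\ \g/2&\la_j\end{pmatrix}^{-1/2}.
\]
This map is symplectic and close to the identity, and it brings \eqref{eq:main} to the form \eqref{eq:sys} with $n=0$. The bounds \eqref{eq:B} hold if $\e_0$ is small enough. With $\La_{-1}=\La$, define recursively
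\[
\La_n=\big\{\la\in\La_{n-1}:\ |\oo\cdot\nn+l\cdot\rho_n(\la,0)|\ge2s_n\ \text{ for }|\nn|\le M_n,\ 1\le|l|\le2\big\}.
\]
Then \eqref{eq:C} holds for $n=0$. For $n\ge1$, the function $\rho_n$ is holomorphic on $\OO_{n-1}$, and $|\rho_n-\la|\le1$ there by \eqref{eq:small}. On a ball of radius $s_n^3$ centred in $\La_n\times\{0\}$ it thus varies by at most $Cs_n^3/s_{n-1}^3\le s_n/2$. This gives \eqref{eq:C}, so Lemma \ref{lem:step} can be iterated indefinitely. Set $\La_*=\bigcap_n\La_n$.

By \eqref{eq:small}, the map $\la\mapsto(\rho_{n+1}-\rho_n)(\la,0)$ has Lipschitz constant at most $C\de_n^{1/2}s_n^{-3}\le s_n$ on $\La_n$. Here one uses Cauchy's estimate for points closer than $s_n^3/2$, and the supremum bound for the others. Since $\rho_0(\la,0)=\la$, the map $\rho_n(\cdot,0)$ is injective on $\La_{n-1}$, with $2$-Lipschitz inverse. It sends $\La_{n-1}\setminus\La_n$ into the set of $\rho$ within distance $1$ of $\La$ such that $l\cdot\rho\in E_n$ for some $1\le|l|\le2$. Hence
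\[
|\La\setminus\La_*|\le C(\La)\sum_n|E_n|<\eta .
\]

Let $\Phi_n(z)=U_n+S_nz$ be the change of variables leading from \eqref{eq:main} to \eqref{eq:sys}, so that
\[
U_0=0,\qquad U_{n+1}=U_n+S_nu_n,\qquad S_{n+1}=S_n\ee^{Y_n}R_n .
\]
By Lemma \ref{lem:step}, $|S_n^{\pm1}|\le2$ on $\Sigma_{r_n}\times\OO_n$, and also for real $\pps$ and real $\mu\in\OO_{n-1}$. In particular
\begin{equation}\label{eq:U}
|U_{n+1}-U_n|\le2\de_n^{1/2}\le2s_n^{10}\qquad\text{on }\Sigma_{r_n/2}\times\OO_n .
\end{equation}

Let $\la\in\La_*$ and $\g=0$. By \eqref{eq:U}, \eqref{eq:delta} and Cauchy's estimates, $U_n$ converges in $C^\infty(\TTT^d)$ to a function $Z$. The error with which $U_n(\oo t)$ solves \eqref{eq:main} has size $|S_nF_n(0)|\le2\de_n$. Therefore $Z(\oo t)$ is a response solution.

By \eqref{eq:U}, $|\Phi_n^{-1}(Z)|\le s_n^8$. The matrix $A_n$ is real and antisymmetric. So, by \eqref{eq:lip}, the fundamental matrix of the system linearised along $Z(\pps+\oo t)$ has norm at most $4\exp(s_n^4|t|)$, for every $\pps\in\TTT^d$. Letting $n\to\infty$ we find that it is bounded by $4$.

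\subsection{The dissipative case}

Fix $\la\in\La_*$, and cover $(0,1]$ by the intervals $\Gamma_0=(s_0^3/2,1]$ and $\Gamma_n=(s_n^3/2,s_{n-1}^3)$, $n\ge1$.

Let $\g\in\Gamma_n$ with $n\ge1$. Then $\mu$ is a real point of $\OO_{n-1}$. By case (ii) of Lemma \ref{lem:step}, the system \eqref{eq:sys} is defined and satisfies \eqref{eq:lip} in some strip. Moreover $|\ee^{tA_n}|=\ee^{-\g t/2}$, whose integral over $t\ge0$ is at most $4s_n^{-3}$. The response solutions of \eqref{eq:sys} are the fixed points of
\begin{equation}\label{eq:duhamel}
v\ \longmapsto\ \int_0^\infty\ee^{tA_n}F_n\big(v(\pps-\oo t),\pps-\oo t,\mu\big)\,\dd t .
\end{equation}
By \eqref{eq:lip}, this map is a contraction of the ball $\sup|v|\le s_n^8$, both for continuous functions on $\TTT^d$ and for holomorphic functions on the strip. Its fixed point $v_n$ is thus analytic in $\pps$, and it is continuous in $\g$. It attracts nearby solutions exponentially because $s_n^4<\g/2$. Set $Z=\Phi_n(v_n)$.

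For $\g\in\Gamma_0$ we use the analogue of \eqref{eq:duhamel} in the original variables, with $A$ the matrix of the unperturbed system and $F$ the Hamiltonian field of $P$. The integral $\int_0^\infty|\ee^{tA}|\dd t$ is bounded on $\La\times\Gamma_0$ by a constant $K$. If $\e_0$ is small we obtain a contraction of the ball $\sup|v|\le\xi/2$, with $K\sup|\partial_zF|\le1/2$, whose fixed point $Z$ satisfies $|Z|<\eta$. The variation of constants formula, used with a small exponential weight, shows that $Z$ attracts nearby solutions exponentially.

If $P$ does not depend on $y$, only the last $m$ columns of $\ee^{tA}$ enter the integral. Their non-zero entries are $\la_jG_j$ and $\dot G_j$, where $G_j$ is the Green function of $\ddot x+\g\dot x+\la_j^2x$. For $\g\ge2\la_j$ this function is positive and unimodal, with $\int G_j=\la_j^{-2}$ and $\int|\dot G_j|=2\max G_j\le2/\la_j$. So in this case we may take $\Gamma_0=(s_0^3/2,\infty)$.

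The definitions of $Z$ agree on $\Gamma_n\cap\Gamma_{n+1}$. Indeed $u_n+\ee^{Y_n}R_nv_{n+1}$ is a response solution of the $n$-th system, bounded by $s_n^{10}+2s_{n+1}^8\le s_n^8$, so uniqueness of the fixed point applies. Hence $Z$ is continuous for $\g>0$. Finally, \eqref{eq:U} gives $|Z-U_n|\le s_n^8$ for all $0\le\g<s_n^3$. Since $U_n$ is continuous in $\g$ and $n$ is arbitrary, $Z$ is continuous at $\g=0$. The case $n=0$ gives $|Z|<\eta$. This completes the proof of Theorem \ref{thm:1}.

\section{Proof of Theorem \ref{thm:2}}\label{sec:3}

It is enough to treat $d=3$. For $d>3$ one appends further components to $\oo$; for almost every choice, $|\oo\cdot\nn|\ge c|\nn|^{-d-1}$ for all the vectors $\nn$ involving them, so \eqref{eq:sharp} is preserved. We may also assume $k\ge2$, since \eqref{eq:sharp} becomes stronger as $k$ grows.

In the complex variable $z=x-\ii y$ take $P=\frac12b|z|^2+\frac12\Im(g\bar z^2)+\Im(f\bar z)$, where $b,g,f$ are trigonometric polynomials and $b$ is real. Then \eqref{eq:main} becomes
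\begin{equation}\label{eq:lin}
\dot z=\ii(\la+b)z+g\bar z+f .
\end{equation}
We speak of frequency $\oo$ and phase $\pps$ when the coefficients are evaluated at $\pps+\oo t$. If $\oo$ is non-resonant and, for one phase, there is a solution bounded by $R$ for $t\ge0$, then the same is true for every phase. This follows by taking limits of time translates.

\subsection{A periodic frequency vector}

Let $q$ be a large integer. In what follows $C,c>0$ depend only on $\La$, and $o(1)$ refers to $q\to\infty$, uniformly in all the other choices. We choose, in this order,
\begin{itemize}
\itemsep0em
\item $a=\ee^{-q^2}$, a power of two $N\in[a^{-2},2a^{-2}]$, and $\sigma=\ee^{-N^2}$;
\item an integer $h$ with $\ee^{q^3}\le h\le\ee^N$;
\item a rational $\de\in[h^{-5},2h^{-5}]$ whose reduced denominator is a power of two in $[\sigma^{-3},2\sigma^{-3}]$;
\item integers $p\in[0,q]$ and $p'\in[0,N]$, with $p'$ odd.
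\end{itemize}
Each of the numbers $q,N,h,1/\sigma$ is smaller than any fixed positive power of the next one. Set
\[
\oo_*=\Big(1,\ \frac{p+\de}{q},\ \frac{p'}N+h\de\Big),\qquad
\mm=(-p,q,0),\qquad \mm'=(-p',0,N),\qquad \vn=Nh\,\mm-\mm' .
\]
Then $\oo_*\cdot\mm=\de$ and $\oo_*\cdot\vn=0$. Moreover $\oo_*\cdot\ZZZ^3=D^{-1}\ZZZ$ for an integer $D$ with $\sigma^{-3}\le D\le\sigma^{-4}$. The linear flow with frequency $\oo_*$ has period $T=2\pi D$.

\begin{lemma}\label{lem:div}
One has $|\oo_*\cdot\nn|\ge h^{-6}$ for $0<|\nn|<h$.
\end{lemma}

\begin{proof}
Write $\oo_*\cdot\nn=(\nu_1+\nu_2p/q+\nu_3p'/N)+\de(\nu_2/q+h\nu_3)$. The last term is at most $2h^{-3}$ in modulus. If the first bracket is not zero, its modulus is at least $1/(qN)$, and we are done. If it is zero, then $(\nu_2,\nu_3)\ne(0,0)$, and the last term has modulus at least $\de/q$.
\end{proof}

Let $\zeta_{\nn}$ be independent random variables, uniformly distributed on the unit circle, and take
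\begin{equation}\label{eq:bg}
b=a\cos(\mm\cdot\pps),\qquad g=\sigma\sum_{|\nn|\le5N}\zeta_{\nn}\ee^{\ii\nn\cdot\pps}.
\end{equation}
Both are $o(1)$ on every fixed strip. Let $\La'$ be the set of $\la\in\La$ such that $\operatorname{dist}(\oo_*\cdot\nn-2\la,\de\ZZZ)\ge\de^2$ for all $|\nn|\le5N$. Then $|\La\setminus\La'|\le CN^3\de=o(1)$.

For $\la\in\La'$ and $|\nn|\le5N$, the equation $\partial_{\oo_*}u-2\ii(\la+b)u=\ee^{\ii\nn\cdot\pps}$ has the solution $u^{\nn}=\ee^{\ii\nn\cdot\pps}v(\mm\cdot\pps)$, where $v$ is the $2\pi$-periodic solution of
\begin{equation}\label{eq:v}
\de\,v'(\theta)+\ii(\oo_*\cdot\nn-2\la-2a\cos\theta)\,v(\theta)=1 .
\end{equation}
The homogeneous solutions of \eqref{eq:v} have constant modulus, and their Floquet multiplier is at distance at least $4\de$ from $1$. So $v$ exists, is unique, and $|v|\le2\de^{-2}$. Thus $u=\sigma\sum_{\nn}\zeta_{\nn}u^{\nn}$ satisfies
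\begin{equation}\label{eq:u}
\partial_{\oo_*}u-2\ii(\la+b)u=g,\qquad |u|,|g|\le\sigma^{9/10}\quad\text{on }\TTT^3 .
\end{equation}

\begin{lemma}\label{lem:coeff}
For each $\la\in\La'$, with probability $1-o(1)$, the Fourier coefficient of $\bar gu$ with index $\vn$ satisfies $|(\bar gu)_{\vn}|\ge N^{-3}\sigma^2$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:form}
\sigma^{-2}(\bar gu)_{\vn}=\sum_{|\nn|,|\nn'|\le5N}\zeta_{\nn}\bar\zeta_{\nn'}\,(u^{\nn})_{\nn'+\vn}.
\end{equation}
We first show that some coefficient with $\nn\ne\nn'$ has modulus at least $1$.

Since $p'$ and $N$ are coprime, there is $\nn_0=(\nu_1,0,\nu_3)$ with $0\le\nu_3<N$ and $|\oo_*\cdot\nn_0-2\la|\le2/N$. It satisfies $|\nn_0|\le2N+C$. On the Fourier modes $\nn_0+j\mm$, $j\in\ZZZ$, the operator $\partial_{\oo_*}-2\ii(\la+b)$ acts as $\ii a\mathcal J$, where
\[
(\mathcal Jw)_j=c_jw_j-w_{j+1}-w_{j-1},\qquad c_j=(\oo_*\cdot\nn_0-2\la+j\de)/a .
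\]
The operator $\mathcal J$ is real and self-adjoint on $\ell^2(\ZZZ)$. It is invertible, since the Floquet multiplier of \eqref{eq:v} is not $1$. Let $G(i,j)=G(j,i)$ be the matrix of its inverse. Then
\[
c_1G(1,1)-G(2,1)-G(1,0)=1,\qquad
\begin{pmatrix}G(i+1,j)\\G(i,j)\end{pmatrix}=\begin{pmatrix}c_i&-1\\1&0\end{pmatrix}\begin{pmatrix}G(i,j)\\G(i-1,j)\end{pmatrix},
\]
the second relation being valid for $j\in\{0,1\}$ and $i\ge2$.

We have $|c_0|\le2a$, and $|c_i-c_0|\le h^{-3}$ for $0\le i\le Nh$. The transfer matrix with entry $c_0$ preserves the quadratic form $X^2-c_0XY+Y^2$, which is close to the Euclidean one. In the corresponding norm, the inverses of the transfer matrices with $i\le Nh$ are bounded by $1+Ch^{-3}$. Their product is therefore bounded by $C$. By the first relation, one of $G(1,1)$, $G(2,1)$, $G(1,0)$ has modulus at least $1/3$. Hence $|G(Nh+i,j)|\ge c$ for some $i,j\in\{0,1\}$.

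Take $\nn=\nn_0+j\mm$ and $\nn'=\nn_0+i\mm+\mm'$. These vectors are distinct and have norm at most $5N$, and $\nn'+\vn=\nn_0+(Nh+i)\mm$. So $|(u^{\nn})_{\nn'+\vn}|\ge c/a\ge1$, as claimed.

As a function of $\zeta_{\nn}$, the sum \eqref{eq:form} has the form $\alpha\zeta_{\nn}+\alpha'+\alpha''\bar\zeta_{\nn}$. Here $\alpha$ is affine in $\bar\zeta_{\nn'}$, with slope of modulus at least $1$. Thus $|\alpha|\ge1/N$ outside an event of probability $C/N$. Given all the variables but $\zeta_{\nn}$, the modulus of the sum is $|\alpha||\zeta_{\nn}-w_1||\zeta_{\nn}-w_2|$ for some $w_1,w_2\in\CCC$. Each of the last two factors is at least $1/N$ outside an event of probability $C/N$.
\end{proof}

\begin{lemma}\label{lem:per}
If $\la\in\La'$ and $|(\bar gu)_{\vn}|\ge N^{-3}\sigma^2$, there is a phase $\pps_*$ for which \eqref{eq:lin}, with $f=0$ and frequency $\oo_*$, has a non-zero $T$-periodic solution.
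\end{lemma}

\begin{proof}
By \eqref{eq:u}, the substitution $z=w+u\bar w$ gives
\[
\dot w=\ii(\la+b)w+\frac{g\bar u\,w-\bar gu^2\,\bar w}{1-|u|^2}.
\]
So every non-zero solution satisfies
\[
\frac{\dd}{\dd t}\arg w=\la+\Theta(\pps+\oo_*t)+O(\sigma^{5/2}),\qquad \Theta:=b-\Im(\bar gu).
\]
Again by \eqref{eq:u}, $2\Re(\bar gu)=\partial_{\oo_*}|u|^2$. The Fourier coefficient of this function with index $\vn$ vanishes, because $\oo_*\cdot\vn=0$. Since also $b_{\vn}=0$, we get $|\Theta_{\vn}|=|(\bar gu)_{\vn}|$.

The average $T^{-1}\int_0^T\Theta(\pps+\oo_*t)\dd t$ has the same coefficient $\Theta_{\vn}$. Its oscillation in $\pps$ is therefore at least $N^{-3}\sigma^2$, which is much larger than both $\sigma^{5/2}$ and $1/T$. Hence there are phases $\pps_\pm$ and an integer $j$ such that the increment of $\arg w$ over $[0,T]$ is smaller than $2\pi j$ for all solutions with phase $\pps_-$, and larger than $2\pi j$ for all solutions with phase $\pps_+$.

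On a path from $\pps_-$ to $\pps_+$, let $\pps_*$ be the first point at which some solution has increment exactly $2\pi j$. There the monodromy matrix, which has determinant $1$, has a positive eigenvalue. If this eigenvalue were not $1$ it would be simple, and would persist for nearby phases. The increment along the corresponding eigenvector is continuous and belongs to $2\pi\ZZZ$, so it would equal $2\pi j$ at earlier points of the path as well. Hence the eigenvalue is $1$.
\end{proof}

\begin{lemma}\label{lem:nobound}
Set $\varrho=\exp(-D^6)$. There are trigonometric polynomials $b,g,f$, which are $o(1)$ on every fixed strip, and a set $\La''\subset\La$ with $|\La\setminus\La''|=o(1)$, such that the following holds. If $\la\in\La''$, $\oo$ is non-resonant and $|\oo-\oo_*|_\infty\le2\varrho$, then \eqref{eq:lin} with frequency $\oo$ has no solution bounded by $D$ for $t\ge0$.
\end{lemma}

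\begin{proof}
Choose $\nn_*$ with $\oo_*\cdot\nn_*=1/D$. Reducing its last two components modulo $D$ and adjusting the first one, we may assume $|\nn_*|\le CD$. Take $b,g$ as in \eqref{eq:bg} and
\[
f=\ee^{-D^5}\sum_{|j|\le D^3}\zeta'_j\,\ee^{\ii j\nn_*\cdot\pps},
\]
with further independent variables $\zeta'_j$, uniform on the unit circle. Then $f=o(1)$ on every fixed strip. Call $(\la,\zeta,\zeta')$ \emph{critical} if, for some phase $\pps_*$, the homogeneous equation with frequency $\oo_*$ has a $T$-periodic solution $\chi$ with $\max|\chi|=1$ and
\begin{equation}\label{eq:crit}
\Big|\frac1T\int_0^T\Im\big(\bar\chi(t)f(\pps_*+\oo_*t)\big)\dd t\Big|\ge D^{-5}\ee^{-D^5}.
\end{equation}
By compactness the critical triples form a closed set.

Suppose that $(\la,\zeta)$ satisfies the assumptions of Lemma \ref{lem:per}, and let $\chi=\sum_j\chi_j\ee^{\ii jt/D}$ be the normalised periodic solution. Since $|\dot\chi|\le C$, we have $\sum j^2|\chi_j|^2\le CD^2$, whence $\sum_{|j|>D^3}|\chi_j|\le CD^{-1/2}$. As $\sum|\chi_j|\ge1$, there is $|j_0|\le D^3$ with $|\chi_{j_0}|\ge D^{-4}$. The average in \eqref{eq:crit} equals
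\[
\ee^{-D^5}\Im\sum_{|j|\le D^3}\zeta'_j\,\ee^{\ii j\nn_*\cdot\pps_*}\bar\chi_j .
\]
Conditioning on all the variables but $\zeta'_{j_0}$, we see that \eqref{eq:crit} fails with probability at most $CD^{-1/2}$. By Lemma \ref{lem:coeff} and Fubini's theorem, we can fix $\zeta,\zeta'$ so that the set $\La''$ of the $\la$ giving a critical triple has $|\La\setminus\La''|=o(1)$.

Let $\la\in\La''$, and suppose that for frequency $\oo$ there is a solution $z$ bounded by $D$ for $t\ge 0$. We may assume that its phase is $\pps_*$. For a solution of \eqref{eq:lin} with frequency $\oo_*$ one has $\frac{\dd}{\dd t}\Im(\bar\chi z)=\Im(\bar\chi f)$. Replacing $\oo_*$ by $\oo$ changes the coefficients by at most $C\varrho t$, so
\[
\Big|\frac{\dd}{\dd t}\Im(\bar\chi z)-\Im\big(\bar\chi f(\pps_*+\oo_*t)\big)\Big|\le CD\varrho\,t .
\]
Average over $[0,t_*]$, where $t_*\in[\varrho^{-1/2},2\varrho^{-1/2}]$ is a multiple of $T$. By \eqref{eq:crit} we obtain $D^{-5}\ee^{-D^5}\le CD\varrho^{1/2}$, which is false for large $q$.
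\end{proof}

\subsection{The limit frequency vector}

We construct vectors $\oo^{(n)}\in\{1\}\times(1/4,3/4)^2$ such that $|\oo^{(n)}\cdot\nn|\ge\kappa_n|\nn|^{-4}$ for all $\nn\neq\vzero$, with $\kappa_n>0$. Start from any such $\oo^{(0)}$. Given $\oo^{(n-1)}$, perform the construction above with a large $q=q_n$ and with
\[
h=h_n=\big\lceil\exp_k\big((\log_{k-1}q_n)^2\big)\big\rceil .
\]
Since $k\ge2$, the requirement $\ee^{q^3}\le h\le\ee^N$ is met. Choose $p,p'$ so that the resulting vector $\oo_{*,n}$ satisfies $|\oo_{*,n}-\oo^{(n-1)}|_\infty\le2/q_n$. Let $D_n$, $\varrho_n$ and $P_n$ be given by Lemma \ref{lem:nobound}.

Now choose $\oo^{(n)}$ with $|\oo^{(n)}-\oo_{*,n}|_\infty\le\varrho_n$ and $\kappa_n=\varrho_n^2$. This is possible because, in a square of area $4\varrho_n^2$, the Diophantine inequalities exclude an area at most $C\varrho_n\kappa_n\sum_{\nn\ne\vzero}|\nn|^{-4}\le C\varrho_n^3$.

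If the $q_n$ grow fast enough, $\oo^{(n)}$ converges to a vector $\oo$, and
\[
|\oo-\oo^{(n)}|_\infty\le4/q_{n+1}\le\varrho_n,\qquad q_{n+1}^{1/6}\ge\max\{h_n,8/\kappa_n\},\qquad D_n\ge n .
\]
In particular $|\oo-\oo_{*,n}|_\infty\le2\varrho_n$. From these bounds and Lemma \ref{lem:div} we obtain
\[
|\oo\cdot\nn|\ge h_n^{-7}\quad\text{for }0<|\nn|<h_n,\qquad\quad
|\oo\cdot\nn|\ge\tfrac12\varrho_n^2|\nn|^{-4}\quad\text{for }0<|\nn|\le q_{n+1}^{1/6}.
\]
Thus $\oo$ is non-resonant, and Lemma \ref{lem:nobound} gives both assertions about $P_n$.

It remains to check \eqref{eq:sharp}. If $q_n^{1/6}\le X<h_n$, then $Q(X)\le h_n^7$, and so
\[
\log_{k+2}Q(X)\le\log(2\log_kq_n)+o(1)=o(\log_kX).
\]
If $h_n\le X\le q_{n+1}^{1/6}$, then $Q(X)\le\max\{\varrho_n^{-5},X^8\}$. Clearly $\log_{k+2}(X^8)=o(\log_kX)$. From $D\le\ee^{4N^2}$ and $N\le2\ee^{2q^2}$ we get $\log_3(\varrho_n^{-5})\le5q_n^2$. Hence
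\[
\log_{k+2}(\varrho_n^{-5})\le\log_{k-1}(5q_n^2)=O(\log_{k-1}q_n),
\]
whereas $\log_kX\ge(\log_{k-1}q_n)^2$. This proves \eqref{eq:sharp}, and with it Theorem \ref{thm:2}.

\section{Proof of Theorem \ref{thm:3}}\label{sec:4}

For $R\in\NNN$, let $K_R(\oo,V,f)$ be the set of $\la\in[1/R,R]$ such that, for every phase $\pps\in\TTT^d$,
\begin{itemize}
\itemsep0em
\item[(i)] the fundamental matrix of \eqref{eq:hill} with $f=0$ has norm at most $R$ for $t\ge0$;
\item[(ii)] the equation \eqref{eq:hill} has a solution with $|x|+|\dot x|\le R$ for $t\ge0$.
\end{itemize}
These conditions are closed in $(\la,\oo,V,f)$. Hence the measure $|K_R|$ is upper semicontinuous on $\RRR^d\times\mathcal A_2\times\mathcal A_d$, and $\{|K_R|=0\}$ is a $G_\delta$ set.

\begin{lemma}\label{lem:dense}
The set $\{|K_R|=0\}$ is dense.
\end{lemma}

\begin{proof}
After an arbitrarily small change of $\oo$ we have $\omega_1\ZZZ+\omega_2\ZZZ=(2\pi/T)\ZZZ$ for some $T>0$, with $\omega_3T/2\pi$ irrational. After a small change of $V$, some Fourier coefficient of $V$ with non-zero index orthogonal to $(\omega_1,\omega_2)$ does not vanish. The homogeneous equation is then $T$-periodic, and the average $\bar V(\pps)$ of $V$ over a period is not constant in the phase $\pps$.

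The trace $\Delta(\la,\pps)$ of the monodromy matrix is entire in $\la$. The variation of constants formula gives
\[
\Delta(\la,\pps)=2\cos\la T-\frac{T\bar V(\pps)}{\la}\sin\la T+O(\la^{-2}),\qquad\la\to+\infty .
\]
Therefore $\Delta(\la,\cdot)$ is not constant, except for countably many $\la$.

Fix a non-exceptional $\la$ satisfying (i). The range of $\Delta(\la,\cdot)$ is a non-trivial subinterval of $[-2,2]$. So $\Delta(\la,\pps_*)=2\cos(j\omega_3T)$ for some $\pps_*$ and some $j\in\ZZZ$. For this phase the homogeneous equation has a non-zero solution $\chi(t)=\ee^{\ii j\omega_3t}\chi_0(t)$, with $\chi_0$ of period $T$. If $x$ solves \eqref{eq:hill} with the same phase, then $\frac{\dd}{\dd t}(\dot x\chi-x\dot\chi)=f\chi$. Thus (ii) implies
\[
\mathcal M_\la(f):=\lim_{t\to\infty}\frac1t\int_0^tf(\pps_*+\oo s)\,\chi(s)\,\dd s=0 .
\]
All the frequencies of $\chi$ belong to $\oo\cdot\ZZZ^d$. Hence the continuous linear functional $\mathcal M_\la$ is non-zero on $\cos\nn\cdot\pps$ or on $\sin\nn\cdot\pps$, for some $\nn$.

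Add to $f$ the random function $\tau\sum_{\nn}\ee^{-2|\nn|}(\zeta_{\nn}\cos\nn\cdot\pps+\zeta'_{\nn}\sin\nn\cdot\pps)$, where $\tau>0$ is small and the coefficients are independent and uniform on $[-1,1]$. By the above, each non-exceptional $\la$ belongs to $K_R$ with probability zero. By Fubini's theorem, $|K_R|=0$ almost surely.
\end{proof}

By Lemma \ref{lem:dense}, the triples $(\oo,V,f)$ such that $\oo$ is non-resonant and $|K_R|=0$ for all $R$ form a residual set. By the Kuratowski--Ulam theorem, for $\oo$ in a residual subset of $\RRR^d$ the corresponding section $\mathcal R$ is residual in $\mathcal A_2\times\mathcal A_d$.

Let $(V,f)\in\mathcal R$, with $V$ small. Apply Theorem \ref{thm:1} to the homogeneous equation, whose frequency vector is $(\omega_1,\omega_2)$. For $\la\in\La_*$ its fundamental matrix is bounded, uniformly in the phase. Suppose that for such a $\la$ the equation \eqref{eq:hill} has a solution bounded for $t\ge0$. Then $\ddot x$ and $\dot x$ are bounded too and, taking limits of time translates, we find that $\la\in K_R$ for some $R$. These values of $\la$ form a null set. Since $|\La\setminus\La_*|<\eta$, Theorem \ref{thm:3} follows.

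\end{document}
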